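# RATIONAL POINTS VERY CLOSE TO AN ANALYTIC CURVE

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Notation and results
3. Lattices of tangent vectors
4. A Vojta-type height inequality
5. Choice of the congruences
6. Contact with rational curves
7. Counting the points of one algebraic curve
8. Proof of Theorems 2.1, 2.2 and 2.3
9. Proof of Proposition 2.4 and of Corollaries 2.5 and 2.6
10. Appendix

## 1. Introduction

We determine, up to a factor $Q^\epsilon$, how many rational points of denominator at most $Q$ can lie within a distance $\Delta$ of a non-rational analytic plane curve, away from a discrete set of its points. The result holds for every size of $\Delta$. We also treat points with a fixed denominator. The study of such near misses was promoted by Elkies [El] and Mazur [Ma].

For a curve with non-vanishing curvature and $\Delta\ge Q^{-2+\epsilon}$, the number has order $\Delta Q^3$ ([Hu1], [VV], [BDV]). At the other extreme, the method of Bombieri and Pila [BP] gives $O(Q^\epsilon)$ points within $Q^{-\lambda}$ of a transcendental curve, where $\lambda$ depends on $\epsilon$ ([El], [Ha]). To our knowledge no sharp bound was known in between. For the fixed denominator $Q$, the expected number of points is $\Delta Q^2$. This is the model used for hard-to-round values in computer arithmetic, and it had been justified only for $\Delta$ much larger than $Q^{-2}$ ([Hu2], [BHR]).

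Our deep input is the following case of Vojta's conjecture [Vo].

**Theorem V** ([OA], Theorem A). *Let $V$ be a smooth, geometrically integral projective variety over a number field $F$, with canonical bundle $\omega_V$. Let $\mathcal A$ be an ample line bundle and $\theta>0$. There are a proper closed subset $V_0\subset V$ and a constant $C$ such that $h_{\omega_V}(y)\le\theta h_{\mathcal A}(y)+C$ for all $y\in V(F)\setminus V_0$.*

This case is contained in Theorem $\mathrm V_0$ of [ZZ]. Two proofs of the conjecture were announced in December 2026 (see the account in [Le]). We use the result as a black box and have not checked these proofs. A reader who prefers to wait for their refereeing should read our three main theorems as consequences of Vojta's conjecture.

## 2. Notation and results

For $x\in\mathbb Q^n$, let $q(x)$ be the least common denominator of the coordinates. For a rational point $y$ of a product of projective spaces, $h(y)$ is the sum of the logarithmic heights of its components. We write $Q^{o(1)}$ for a quantity that is $O_\eta(Q^\eta)$ for every $\eta>0$. Genus always means geometric genus.

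A real analytic function $f$ on an open interval $I$ is called *non-rational* if its graph lies on no algebraic curve of genus $0$. Every transcendental function is non-rational. For a compact interval $J\subset I$, put
$$S_J(Q,\Delta)=\{(x,y)\in\mathbb Q^2:\ x\in J,\ q(x,y)\le Q,\ |y-f(x)|\le\Delta\}.$$
For $\rho\ge0$, put
$$\kappa(\rho)=\max\Big\{3-\rho,\ \sup_{D\ge1}\Big(\frac2D-\frac{\rho}{3D-1}\Big)\Big\},$$
where $D$ runs over the integers. Thus:

| $\rho$ | $[0,2]$ | $[2,\frac{10}3]$ | $[\frac{10}3,\frac{40}9]$ | $[\frac{40}9,\frac{44}9]$ | $\cdots$ | $[6,\infty)$ |
|---|---|---|---|---|---|---|
| $\kappa(\rho)$ | $3-\rho$ | $2-\frac\rho2$ | $1-\frac\rho5$ | $\frac23-\frac\rho8$ | $\cdots$ | $0$ |

The first result holds in every dimension and needs no curvature hypothesis.

**Theorem 2.1 (First main theorem).** *Let $d,m\ge1$, $n=d+m$ and $\epsilon>0$. There is an integer $D=D(n,\epsilon)$ with the following property. Let $U\subset\mathbb R^d$ be a compact box and $f:U\to\mathbb R^m$ a $C^\infty$ map. Given $Q\ge1$, $0<\Delta\le1$ and an integer $q_0\ge1$, consider the points $x=(x',x'')\in\mathbb Q^d\times\mathbb Q^m$ with*
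$$x'\in U,\qquad q(x)\le Q,\qquad q_0\mid q(x),\qquad |x''-f(x')|\le\Delta .$$
*All but $O(\Delta^mQ^{n+1+\epsilon}/q_0)$ of them lie on $O(Q^\epsilon)$ hypersurfaces of degree at most $D$ defined over $\mathbb Q$. The implied constants depend only on $f$, $U$ and $\epsilon$.*

**Theorem 2.2 (Second main theorem).** *Let $f$ be a non-rational analytic function on $I$, and let $\epsilon>0$. There is a set $\Sigma\subset I$, with no accumulation point in $I$, such that for every compact interval $J\subset I\setminus\Sigma$,*
$$\#S_J(Q,Q^{-\rho})\ll_{f,J,\epsilon}Q^{\kappa(\rho)+\epsilon}\qquad(Q\ge1,\ \rho\ge0).$$

**Theorem 2.3 (Third main theorem).** *With $f$, $\epsilon$, $\Sigma$ and $J$ as in Theorem 2.2, for all integers $Q\ge1$ and all $0<\delta\le1$,*
$$\#\{(a,b)\in\mathbb Z^2:\ a/Q\in J,\ |b-Qf(a/Q)|\le\delta\}\ll_{f,J,\epsilon}Q^\epsilon(1+\delta Q).$$

The set $\Sigma$ cannot be omitted. For $f(x)=x^2+x^{10}e^x$, $Q$ a square and $\delta=1/Q$, the parabola supplies $\gg Q^{3/10}$ points near $x=0$. Moreover, the exponent of Theorem 2.2 is optimal. For $\rho<2$ this follows from [BDV], and for the other values we prove:

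**Proposition 2.4.** *Let $2\le\rho<6$. There are a transcendental real entire function $f$ and an open interval $I$ such that, for every compact interval $J\subset I$ of positive length,*
$$\limsup_{Q\to\infty}\frac{\log\#S_J(Q,Q^{-\rho})}{\log Q}\ge\kappa(\rho).$$

**Corollary 2.5 (of Theorem 2.2).** *In the situation of Theorem 2.2, $\#S_J(Q,Q^{-6})\ll Q^\epsilon$. This statement is false with any smaller number in place of $6$.*

**Corollary 2.6 (of Theorems 2.2 and 2.3).** *For the functions $e^x$, $\log x$ and $x^\alpha$ with $\alpha$ irrational, one can take $\Sigma=\emptyset$. In particular, at most $O_\epsilon(Q^\epsilon(1+\delta Q))$ of the numbers $Qe^{a/Q}$, $1\le a\le Q$, are within $\delta$ of an integer.*

The proof runs as follows. In §3 we attach a degree to each rational space of tangent vectors. In §4 we deduce from Theorem V that a variety with sufficiently dense rational points has one whose tangent space has almost non-negative degree. To remove the dependence on the equations of the variety, we apply Theorem V to many points at once. This use of fibre powers goes back to [CHM] and also occurs in [ZZ]. That Vojta's inequality makes rational points repel each other was observed by McKinnon [Mc]; a version with many points appears in [Co].

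It follows that the near points satisfying a linear congruence to a large modulus lie on one hypersurface. Auxiliary congruences play a similar role in [HB]. In §5 we show that such a congruence can be imposed on a large set without destroying its density. This gives Theorem 2.1.

It remains to count the near points on a single algebraic curve. Curves of positive genus contribute $O(Q^\epsilon)$. A rational curve of degree $D$ has contact of order at most $3D-1$ with the graph at a general point, by a classical deformation argument (compare [CH], §2). In §6 we turn this into an inequality that remains valid when the rational curve degenerates. In §7 we combine it with a gap principle. Sections 5 and 6, §7.2 and Proposition 2.4 do not use Theorem V.

## 3. Lattices of tangent vectors

Let $y\in\mathbb P^N(\mathbb Q)$ be represented by a primitive integer vector $z$. A tangent vector at $y$ is given by $w\in\mathbb Q^{N+1}/\mathbb Qz$. At a place $v$ we give it the norm $\|z\wedge w\|_v/\|z\|_v^2$, using the maximum norm at the primes and the Euclidean norm at infinity. On a product $\mathbf P$ of projective spaces we take the maximum over the factors at the primes, and the orthogonal sum at infinity.

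Let $T$ be a $\mathbb Q$-subspace of $T_y\mathbf P$. Its vectors of norm at most $1$ at every prime form a lattice. We put
$$\deg T=-\log(\text{covolume of this lattice}).$$
We shall use the following properties.

1) In a standard affine chart in which the point is $p$-integral, the norm at $p$ is the maximum norm of the coordinates of the vector. In a chart in which the point is bounded, the norm at infinity is comparable to the Euclidean norm.

2) At $x\in\mathbb Q^n\subset\mathbb P^n(\mathbb Q)$, with $q=q(x)$, the lattice of $T_x\mathbb P^n$ is $q^{-1}(\mathbb Z^n+\mathbb Zx)$ in affine coordinates. Its Euclidean covolume is $q^{-n-1}$.

3) A non-zero lattice vector of $T_y\mathbb P^N$ has length at least $\|z\|^{-2}$. By Minkowski's theorem, $\deg T\le c_N(1+h(y))$ for every $T\subset T_y\mathbb P^N$.

4) The degree is additive on products. If $\mathrm{pr}$ is the projection of $\mathbf P$ onto a factor, then
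$$\deg T\le\deg(T\cap\ker d\,\mathrm{pr})+\deg\big(d\,\mathrm{pr}(T)\big),$$
because $d\,\mathrm{pr}$ increases none of the norms.

## 4. A Vojta-type height inequality

**Lemma 4.1.** *Let $V\subset\mathbf P$ be a closed, geometrically integral subvariety over $\mathbb Q$, and let $\theta>0$. There are a dense smooth open subset of $V$ and a constant $C$ such that every rational point $y$ of this subset satisfies*
$$\deg T_yV\ge-\theta h(y)-C.$$

**Proof.—** The map $y\mapsto T_yV$ sends the smooth locus of $V$ to a Grassmann bundle of $T\mathbf P$. Let $V'$ be a resolution of the closure of its image, and let $\mathcal T$ be the pullback to $V'$ of the tautological subbundle. Our norms come from a model over $\mathbb Z$ and a smooth Hermitian metric. Hence $\deg T_yV$ is a Weil height for $\det\mathcal T$.

The differential of $V'\to\mathbf P$ gives a morphism $TV'\to\mathcal T$ that is generically an isomorphism. So $\omega_{V'}\otimes\det\mathcal T$ has a non-zero section, and $\deg T_yV\ge-h_{\omega_{V'}}(y)-O(1)$ outside its zeros. The pullback of $\mathcal O(1,\dots,1)$ is big, so an ample height on $V'$ is $O(1+h(y))$ on a dense open set. Theorem V on $V'$ concludes the proof. ■

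We now make the inequality uniform in $V$. The degree of a multihomogeneous form means its largest partial degree.

**Proposition 4.2.** *Given $\mathbf P$, $K\ge1$ and $\epsilon>0$, there is an integer $D$ such that the following holds for large $Q$. Let $V\subset\mathbf P$ be a geometrically irreducible, locally closed subvariety defined by at most $K$ equations and inequations, of degree at most $K$, with integer coefficients of size at most $Q^K$. Let $S\subset V(\mathbb Q)$ consist of points with $h(y)\le K\log Q$. Suppose that every form of degree at most $D$ that vanishes on $S$ vanishes on $V$. Then $S$ contains a smooth point $y$ of $V$ with*
$$\deg T_yV\ge-\epsilon\log Q.$$

**Proof.—** We may fix the number and the multidegrees of the equations and inequations. Their coefficients, preceded by $1$, form a point $b$ of a fixed space $\mathbb P^N$, with $h(b)\le K\log Q$. Fix an integer $k\ge4c_NK/\epsilon$ and put $\theta=\epsilon/(4K)$. There is a locally closed subset $\mathcal V\subset\mathbb P^N\times\mathbf P^k$, independent of $V$ and $Q$, whose fibre over $b$ is $V^k$.

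By Lemma 4.1 and Noetherian induction, $\mathcal V$ is a finite disjoint union of smooth locally closed $\mathbb Q$-varieties $\mathcal V_\alpha$ with two properties. The projection $\mathcal V_\alpha\to\mathbb P^N$ has constant rank, and
$$\deg T_w\mathcal V_\alpha\ge-\theta h(w)-C\qquad\text{for all }w\in\mathcal V_\alpha(\mathbb Q).$$
In this induction, an irreducible variety that is not geometrically irreducible causes no difficulty, since it has a dense open subset without rational points.

One stratum $\mathcal V_\alpha$ meets $V^k$ in a dense open subset. The complement of this subset belongs to a fixed constructible family. It therefore lies in the zero set of a form $\Phi$, of degree bounded by some $D$, that does not vanish identically on $V^k$. Choosing one component at a time, the hypothesis on $S$ gives $(y_1,\dots,y_k)\in S^k$ at which $\Phi\ne0$.

Put $w=(b,y_1,\dots,y_k)\in\mathcal V_\alpha$. Since the rank is constant, the $y_i$ are smooth points, and the kernel of $T_w\mathcal V_\alpha\to T_b\mathbb P^N$ is $\prod_iT_{y_i}V$. Properties 3) and 4) give
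$$\sum_{i=1}^k\deg T_{y_i}V\ge-\theta(k+1)K\log Q-C-c_N(1+K\log Q).$$
The right side is at least $-\frac34k\epsilon\log Q-O(1)$, so one of the $y_i$ is as required. ■

Let $M$ be a squarefree positive integer. An integer polynomial $\ell=\ell_0+\ell_1x_1+\dots+\ell_nx_n$ is *admissible modulo $M$* if $\gcd(\ell_1,\dots,\ell_n,M)=1$. For $x\in\mathbb Q^n$, the notation $\ell(x)\equiv0\pmod M$ includes the condition $\gcd(q(x),M)=1$.

**Corollary 4.3.** *Given $n=d+m$, $K$ and $\epsilon$, there is an integer $D$ such that the following holds for every $C_0$ and all large $Q$. Let $P_1,\dots,P_m\in\mathbb Q[x_1,\dots,x_d]$ have degree at most $K$, with a common denominator and numerators of size at most $Q^K$. Let $Q^{-K}\le\Delta\le1$, $q_0\le Q$ and $M\le Q^K$, and let $\ell$ be admissible modulo $M$. Suppose that*
$$Mq_0\ge\Delta^mQ^{n+1+2\epsilon}.$$
*Then the points $x\in\mathbb Q^n$ satisfying*
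$$|x|\le C_0,\quad q(x)\le Q,\quad q_0\mid q(x),\quad \ell(x)\equiv0\!\!\pmod M,\quad |x_{d+j}-P_j(x')|\le2\Delta\ \ (1\le j\le m)$$
*lie on a hypersurface of degree at most $D$.*

**Proof.—** Reduce the coefficients of $\ell$ modulo $M$. Let $V\subset\mathbb P^n\times(\mathbb P^1)^{m+1+n}$ be the graph over $\mathbb A^n$ of the maps
$$u_j=\lfloor1/\Delta\rfloor\,\big(x_{d+j}-P_j(x')\big),\qquad u=\ell(x)/M,\qquad u_i'=1/(q_0x_i).$$
Let $y\in V$ lie above one of our points $x$. We identify $T_yV$ with $T_x\mathbb P^n$. The lattice of $T_yV$ is then a sublattice of the one in property 2), and we estimate its index by property 1).

At a prime $p\mid M$, the value $u(x)$ is integral. A lattice vector must therefore satisfy $d\ell\equiv0\pmod p$, which is a condition of index $p$.

At a prime $p\mid q_0$, choose $i$ with $|x_i|_p$ maximal. Then $x$ is $p$-integral in the $i$-th chart, one of whose coordinates is $1/x_i$, and $u_i'(x)$ is $p$-integral. A lattice vector must satisfy $d(1/x_i)\in q_0\mathbb Z_p$. The total index is thus at least $Mq_0$.

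At infinity, $x$ and the $u_j(x)$ are bounded. So the norm dominates, up to a constant, the Euclidean norm of $(dx_1,\dots,dx_d,du_1,\dots,du_m)$. These linear forms have determinant $\gg\Delta^{-m}$. Altogether,
$$\deg T_yV\le\log\frac{\Delta^mQ^{n+1}}{Mq_0}+O(1)\le-2\epsilon\log Q+O(1).$$
Apply Proposition 4.2, with a larger $K$ depending only on $n$ and the given $K$. It yields a form of bounded degree that vanishes at all the points $y$ but not on $V$. Its pullback to $\mathbb A^n$ is the required polynomial. ■

## 5. Choice of the congruences

Fix $n$, $D$ and $K$, and put $r=\binom{n+D}n$. A non-empty finite set $S\subset\mathbb Q^n$ is *$\gamma$-spread* if no hypersurface of degree at most $D$ contains more than $Q^{-\gamma}\#S$ of its points.

**Lemma 5.1.** *Let $\gamma,\eta>0$, let $Q$ be large, and put $L=Q^\eta$. Let $S$ be a $\gamma$-spread set of points of height at most $Q^2$, with $\#S\ge L^{r+1}$. Let $1\le M\le Q^K$ be an integer. There are a prime $p\in[L,2L]$ not dividing $M$, and an admissible $\ell$ modulo $p$, such that*
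$$\{x\in S:\ \ell(x)\equiv0\!\!\pmod p\}$$
*has at least $\#S/(8L)$ elements and is $\gamma/(2r+3)$-spread.*

**Proof.—** Choose $\omega=(p,\ell)$ at random: first $p$ uniformly among the allowed primes, then $\ell$ uniformly among the admissible polynomials modulo $p$. Let $S_\omega$ be the resulting subset, and put $N=\#S$.

There are $\gg L/\log L$ allowed primes, and only $O(1)$ of them divide a given non-zero integer of size $Q^{O(1)}$. Two points that are distinct modulo $p$ are both zeros of $\ell$ with probability at most $p^{-2}$. Hence, for $x\ne x'$ in $S$,
$$\frac1{4L}\le\Pr(x\in S_\omega)\le\frac1L,\qquad \Pr(x,x'\in S_\omega)\ll\frac{\log L}{L^2}.\tag{5.1}$$

Suppose the lemma is false, and put $\beta=Q^{-\gamma/(2r+3)}$. If $\#S_\omega\ge N/(8L)$, choose a non-zero polynomial $F_\omega$ of degree at most $D$ that vanishes on more than $\beta\#S_\omega$ points of $S_\omega$. Otherwise put $F_\omega=1$. Let $E_\omega=S_\omega\cap\{F_\omega=0\}$. By (5.1), $\mathbb E\,\#E_\omega\ge\beta N/(8L)$.

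Take independent copies $\omega_0,\dots,\omega_r$, and put $\mathcal C=E_{\omega_1}\cap\dots\cap E_{\omega_r}$. By convexity,
$$\mathbb E\,\#(E_{\omega_0}\cap\mathcal C)=\sum_{x\in S}\Pr(x\in E_\omega)^{r+1}\ge N\Big(\frac\beta{8L}\Big)^{r+1}.$$
Let $\chi$ be the indicator of the event that $F_{\omega_0}$ lies in the span of $F_{\omega_1},\dots,F_{\omega_r}$. One of the $r+1$ polynomials always lies in the span of the others. By symmetry,
$$\mathbb E\big(\chi\,\#(E_{\omega_0}\cap\mathcal C)\big)\gg\beta^{r+1}NL^{-r-1}.$$
On the other hand $\mathbb E\,\#\mathcal C\le NL^{-r}$. With the convention $0/0=0$, (5.1) and $N\ge L^{r+1}$ give
$$\mathbb E\,\frac{\big(\#(S_{\omega_0}\cap\mathcal C)\big)^2}{\#\mathcal C}\ll\frac1L+\frac{\log L}{L^2}NL^{-r}\ll NL^{-r-2}\log L.$$
The Cauchy–Schwarz inequality now yields
$$\mathbb E(\chi\,\#\mathcal C)\gg\beta^{2r+2}NL^{-r}/\log L.$$

When $\chi=1$, the polynomial $F_{\omega_0}$ vanishes on $\mathcal C$. It has at most $Q^{-\gamma}N$ zeros in $S$. Given $\omega_0$, each of these lies in $\mathcal C$ with probability at most $L^{-r}$. So $\mathbb E(\chi\,\#\mathcal C)\le\beta^{2r+3}NL^{-r}$. It follows that $\beta\log L\gg1$, which is false for large $Q$. ■

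## 6. Contact with rational curves

In this section $f$ is a non-rational analytic function on $I$, and $D\ge1$. We identify polynomials in $t$ of degree at most $D$ with forms of degree $D$ in $(s,t)$. To a triple $\psi=(Z,X,Y)$ of such forms we attach the polynomial
$$R_\psi(\alpha,\beta)=\operatorname{Res}(Z,\alpha X+\beta Y).$$
For a scalar $c$ and a linear substitution $\mu$,
$$R_{c\,\psi\circ\mu}=c^{2D}(\det\mu)^{D^2}R_\psi.\tag{6.1}$$
For real $\psi$, let $\|R_\psi\|$ be the largest absolute value of a coefficient.

**Proposition 6.1.** *There is a set $\Sigma_D\subset I$, with no accumulation point in $I$, such that the following holds for every compact interval $J\subset I\setminus\Sigma_D$ and all $C_0>0$ and $0<\epsilon<1$. Let $\psi=(Z,X,Y)$ have real coefficients bounded by $C_0$, with $Z(0)=1$. Suppose that, for $0\le t\le1$,*
$$Z\ge\tfrac12,\qquad X/Z\in J,\qquad|Y/Z-f(X/Z)|\le\Delta.$$
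*Then, with constants independent of $\psi$ and $\Delta$:*

*(i) $\|R_\psi\|\ll\Delta^{(1-\epsilon)D^2/(3D-1)}$;*

*(ii) if $Z=1$, the coefficients of $t^D$ in $X$ and $Y$ are $\ll\Delta^{(1-\epsilon)/2}$.*

We deduce this from an algebraic statement. Let $\mathbb F$ be the fraction field of the ring of real analytic functions on $I$, and let $x\in\mathbb F$ be the coordinate. Let $\mathcal R$ be the polynomial ring over $\mathbb F$ in the coefficients of
$$Z=1+\sum_{i=1}^Dz_it^i,\qquad A=\sum_{i=1}^Da_it^i,\qquad B=\sum_{i=0}^Db_it^i .$$
Put $\psi=(Z,\ xZ+A,\ fZ+B)$ and
$$G=\frac BZ-\sum_{k\ge1}\frac{f^{(k)}}{k!}\Big(\frac AZ\Big)^k=\sum_{j\ge0}G_jt^j\in\mathcal R[[t]].$$
Let $\mathfrak g$ be the ideal generated by the $G_j$.

**Lemma 6.2.** *For every coefficient $c$ of $R_\psi$, the element $c^{3D-1}$ is integral over the ideal $\mathfrak g^{D^2}$. In $\mathcal R/(z_1,\dots,z_D)$, the elements $a_D^2$ and $b_D^2$ are integral over the image of $\mathfrak g$.*

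**Proof.—** We use the valuative criterion for integral dependence on an ideal ([HS], Theorem 6.8.3). Let $\nu$ be a discrete valuation of the fraction field of $\mathcal R$ that is non-negative on $\mathcal R$. Extend $\nu$ to polynomials by taking the minimum over the coefficients, and put $\gamma=\min_j\nu(G_j)$. We must show that
$$\gamma\le\frac{3D-1}{D^2}\,\nu(R_\psi).\tag{6.2}$$
We may assume that $\gamma>0$.

The completed valuation ring has a coefficient field containing $\mathbb F$. We may therefore work in the field of Puiseux series in $\pi$ over an algebraically closed field $k\supset\mathbb F$, with $\nu(\pi)=1$. Extend $d/dx$ to a derivation of $k$, and then to Puiseux series coefficient by coefficient. We denote it by a dot. It does not decrease valuations.

For a triple of forms of degree $D$, put
$$W_\psi=\det(\partial_s\psi,\ \partial_t\psi,\ \dot\psi).$$
For every linear substitution $\mu$ we have $W_{\psi\circ\mu}=(\det\mu)\,W_\psi\circ\mu$. Indeed, the terms that come from differentiating $\mu$ lie in the span of the first two columns.

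*First step: $\nu(W_\psi)\ge\gamma$.* Put $\xi=x+A/Z$ and $\zeta=f+B/Z$, and let a prime denote $d/dt$. With $f_1=\sum_{k\ge0}f^{(k+1)}(A/Z)^k/k!$ we have $G'=\zeta'-f_1\xi'$ and $\dot G=\dot\zeta-f_1\dot\xi$. By Euler's identity,
$$W_\psi(1,t)=DZ^3(\xi'\dot\zeta-\zeta'\dot\xi)=DZ^3(\xi'\dot G-G'\dot\xi).$$
All coefficients on the right have valuation at least $\gamma$.

*Second step: if the reduction of an integral triple $\psi_1$ defines a non-constant map whose image contains $O=(1:x:f)$, then $\nu(W_{\psi_1})=0$.* Write $\bar\psi$ for the reduction, and suppose that $W_{\bar\psi}=0$. The vectors $\partial_s\bar\psi$ and $\partial_t\bar\psi$ are independent over $k(s,t)$, so the third column is a combination of them.

Let $\Phi$ be the irreducible equation of the image, with one coefficient equal to $1$. Applying the three derivations to $\Phi(\bar\psi)=0$ gives $\dot\Phi(\bar\psi)=0$. So $\Phi$ divides $\dot\Phi$, which forces $\dot\Phi=0$. Thus $\Phi$ has its coefficients in the field of constants of $k$.

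By the Wronskian criterion, this field is linearly disjoint from $\mathbb F$ over $\mathbb R$. Since $\Phi(1,x,f)=0$, the form $\Phi$ is a linear combination of real forms that vanish on the graph of $f$. So the graph lies on an algebraic curve whose equation divides $\Phi$. As $\Phi$ is irreducible, this curve is the image of $\bar\psi$ and has genus $0$. This contradicts the hypothesis on $f$.

*Third step: rescaling.* Since $G_0=b_0$, the reduction of $\psi$ takes the value $O$ at $t=0$. By the first two steps it is a constant map. Hence $\nu(A)>0$ and $\nu(B)>0$.

Factor the form $Z$ into $D$ linear forms of valuation $0$, and let $e_1,\dots,e_D$ be primitive zeros of these factors. Up to a unit, $R_\psi=\prod_j(\alpha A(e_j)+\beta B(e_j))$. So one zero $e$ satisfies
$$\lambda:=\min\{\nu(A(e)),\nu(B(e))\}\le\nu(R_\psi)/D.$$
Complete $e$ to a unimodular basis $(e,e')$. For rational $\sigma\ge0$ put $\mu_\sigma(s,t)=se+\pi^\sigma te'$ and
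$$v_1(\sigma)=\nu(Z\circ\mu_\sigma),\qquad v_2(\sigma)=\min\{\nu(A\circ\mu_\sigma),\ \nu(B\circ\mu_\sigma)\}.$$
These functions are continuous and piecewise linear with rational data. They satisfy
$$v_1(0)=0<v_2(0),\qquad\sigma\le v_1(\sigma)\le D\sigma,\qquad v_2(\sigma)\le\lambda.$$
Let $\sigma$ be the first point at which they are equal, and let $\tau$ be their common value. Then $\tau\le\lambda$ and $\tau\le D\sigma$.

Let $\bar Z,\bar A,\bar B$ be the reductions of $\pi^{-\tau}Z\circ\mu_\sigma$, $\pi^{-\tau}A\circ\mu_\sigma$ and $\pi^{-\tau}B\circ\mu_\sigma$. The left slope of $v_1$ at $\sigma$ is $\deg_t\bar Z$. That of $v_2$ is $\max(\deg_t\bar A,\deg_t\bar B)$. The first slope is larger, by the choice of $\sigma$. So $(\bar A/\bar Z,\bar B/\bar Z)$ is not identically zero, and it vanishes at $t=\infty$. The second step therefore applies to $\psi_1=\pi^{-\tau}\psi\circ\mu_\sigma$, and gives
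$$\nu(W_\psi\circ\mu_\sigma)=3\tau-\sigma.\tag{6.3}$$
The left side is at least $\gamma$. Hence $\gamma\le(3-1/D)\tau\le(3-1/D)\lambda$, which proves (6.2).

The same argument applies to $\mathcal R/(z_1,\dots,z_D)$. There $Z=s^D$, and we take $e=(0,1)$ and $e'=(1,0)$. Thus $\lambda=\min\{\nu(a_D),\nu(b_D)\}$ and $\tau=D\sigma$. Now $W_\psi$ is divisible by $s^{D-1}$, so the left side of (6.3) is at least $\gamma+(D-1)\sigma$. It follows that $\gamma\le2\tau\le2\lambda$, as required. ■

**Proof of Proposition 6.1.—** The ideal $\mathfrak g$ is generated by finitely many elements $G_0,\dots,G_{j_0}$. Write the equations of integral dependence of Lemma 6.2 in terms of them. These identities involve finitely many elements of $\mathbb F$. Let $\Sigma_D$ be the set of their poles.

Given a real triple as in the statement, specialize $x$ to $X(0)\in J$, and specialize the indeterminates to the corresponding bounded real numbers. The $G_j$ become the Taylor coefficients at $0$ of $G(t)=Y/Z-f(X/Z)$. Put $g=\max_{j\le j_0}|G_j|$. The usual bound for the roots of a monic polynomial gives
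$$\|R_\psi\|^{3D-1}\ll g^{D^2},$$
and also $a_D^2,\,b_D^2\ll g$ when $Z=1$.

It remains to show that $g\ll\Delta^{1-\epsilon}$, and we may assume that $\Delta\le1$. Take an integer $j_1>j_0/\epsilon$. The derivative of $G$ of order $j_1$ is bounded on $[0,1]$. So the Taylor polynomial of $G$ of degree $j_1-1$ is $O(\Delta)$ on $[0,\Delta^{1/j_1}]$. Its coefficients therefore satisfy $|G_j|\ll\Delta^{1-j/j_1}$. ■

## 7. Counting the points of one algebraic curve

In this section $\Gamma\subset\mathbb P^2$ is a geometrically irreducible curve of degree $D$ over $\mathbb Q$. All constants are independent of $\Gamma$, and $c$ denotes various constants that depend only on $D$. We may assume that $Q$ is large and that $\Gamma$ has enough points for Lemma 10.1 to apply.

### 7.1 Curves of positive genus

**Proposition 7.1.** *If $\Gamma$ has positive genus, it has $O_{D,\epsilon}(Q^\epsilon)$ rational points of height at most $Q$.*

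**Proof.—** Theorem V implies that the rational points of a variety of general type over a number field are not Zariski dense. By [CHM], Theorem 1.1, the number of rational points on a smooth curve of genus at least $2$ over $\mathbb Q$ is then bounded in terms of the genus. So we may assume that the genus is $1$.

Suppose that there are at least $Q^\epsilon$ points, with $\epsilon\le1$. By Lemma 10.1, all but $O(1)$ of them give distinct points of height at most $Q^c$ on a global minimal model $E:F=0$, where
$$F=Y^2Z+a_1XYZ+a_3YZ^2-X^3-a_2X^2Z-a_4XZ^2-a_6Z^3,$$
with $|a_1|,|a_2|,|a_3|\le1$ and $|a_4|,|a_6|\le Q^c$. We sort these points in three ways.

a) The points with non-singular reduction at every prime form a subgroup of $E(\mathbb Q)$. Its index is at most the product of $4\operatorname{ord}_p(\operatorname{disc}E)$ over the bad primes, which is $Q^{o(1)}$.

b) Choose a prime $p_0\in[Q^{\epsilon/2},2Q^{\epsilon/2}]$ of good reduction. The kernel of reduction modulo $p_0$ has index $O(p_0)$.

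c) Put $H=\max(1,|a_4|^{1/2},|a_6|^{1/3})$. Let $\mathcal N\subset E(\mathbb R)$ be the arc about the origin on which $X/Z\ge CH$, for a large absolute constant $C$. On $\mathcal N$ we have $|\partial F/\partial Z|\gg X^2+Y^2+Z^2$.

The invariant differential has integral $\gg H^{-1/2}$ over $\mathcal N$. The abscissae of the points of order $2$ are $O(H)$, two of them differ by $\gg H$, and any two differ by at least $Q^{-c}$. So the integral over $E(\mathbb R)$ is $\ll H^{-1/2}\log Q$. Thus $E(\mathbb R)$ can be cut into $O(\log Q)$ arcs such that the difference of two points of one arc lies in $\mathcal N$.

By the box principle, taking differences gives at least $Q^{\epsilon/3}$ points of height at most $Q^c$ that lie in both subgroups and in $\mathcal N$. Let $z$ be the primitive vector of one of them. By a), the vector $\nabla F(z)$ is primitive. The lattice of $T_zE\subset T_z\mathbb P^2$ is therefore generated by a vector of length $\|\nabla F(z)\|/\|z\|^2$, and this is $\gg1$ by c).

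Let $V\subset\mathbb P^2\times\mathbb P^1$ be the graph of $X/(p_0Y)$ over $E\cap\{Y\ne0\}$. By b), this function is $p_0$-integral at $z$, and $d(X/Y)$ takes a $p_0$-adic unit value on the generator. So the tangent space of $V$ above $z$ has degree at most $-\log p_0+O(1)$. A form of bounded degree that does not vanish on $V$ has boundedly many zeros there. This contradicts Proposition 4.2, applied with $\epsilon/4$. ■

### 7.2 Curves of genus zero

**Proposition 7.2.** *Let $J$ be a compact interval for which the conclusion of Proposition 6.1 holds. Suppose that $\Gamma$ has genus $0$ and that $Q^{-6}\le\Delta\le1$.*

*(i) We have $\#\big(\Gamma\cap S_J(Q,\Delta)\big)\ll Q^\epsilon\big(1+Q^{2/D}\Delta^{1/(3D-1)}\big)$.*

*(ii) If $Q$ is an integer, the number of these points with denominator dividing $Q$ is $\ll Q^\epsilon\big(1+(Q^2\Delta)^{1/(2D)}\big)$.*

**Proof.—** Let $\varphi=(Z,X,Y)$ be the parametrization given by Lemma 10.1. Apart from the singular points of $\Gamma$, our points are the images of primitive vectors $e=(u,v)$ with $|e|\le Q^c$. Let $g(e)$ be the greatest common divisor of the coordinates of $\varphi(e)$. Then $|Z(e)|=g(e)q$, where $q$ is the denominator of the point. At the cost of a factor $Q^{o(1)}$, we keep only one class of Lemma 10.2. In particular $g(e)=g$ is fixed.

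Cut $J$ into $O(Q^{\epsilon/4})$ intervals $J'$, on each of which $f$ is within $Q^{-6}$ of a polynomial $P$ of bounded degree. For each $J'$, the conditions
$$Z\ne0,\qquad X/Z\in J',\qquad|Y/Z-P(X/Z)|\le2\Delta$$
define $O(1)$ intervals of the parameter $t=v/u$. On these intervals $|Y/Z-f(X/Z)|\le3\Delta$. We keep one of them.

*Proof of (i).* By symmetry we may assume that $|t|\le1$. Since $Z(e)$ is a non-zero integer, each of our parameters is at distance at least $Q^{-c}$ from the complex roots of $Z(1,t)$. So they lie in $O(\log Q)$ intervals, each of length at most $1/(10D)$ times its distance from these roots. We again keep one.

Suppose that $N\ge2$ parameters remain, with convex hull $[t_0,t_0+\lambda]$. Put $Z_0=Z(1,t_0)$ and
$$\psi(t)=\varphi(1,t_0+\lambda t)/Z_0 .$$
The first component of $\psi$ is a product of at most $D$ factors $1+c_it$ with $|c_i|\le1/(10D)$. The other two components are bounded on $[0,1]$, so their coefficients are bounded. Thus $\psi$ satisfies the hypotheses of Proposition 6.1, with $3\Delta$ in place of $\Delta$. By (6.1),
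$$\|R_\psi\|=\lambda^{D^2}|Z_0|^{-2D}\|R_\varphi\|.$$

Each remaining vector satisfies $|u|^D|Z_0|\le2gQ$. Two of the parameters differ by at most $\lambda/(N-1)$. The corresponding vectors $e,e'$ satisfy
$$0<|\det(e,e')|\le\Big(\frac{2gQ}{|Z_0|}\Big)^{2/D}\frac\lambda{N-1}.$$
By Lemma 10.2, the triple $g^{-1}\varphi(se+te')$ has integer coefficients. Its resultant is non-zero, so (6.1) gives
$$1\le g^{-2D}|\det(e,e')|^{D^2}\|R_\varphi\|\le\frac{(2Q)^{2D}\|R_\psi\|}{(N-1)^{D^2}}.$$
Proposition 6.1 (i) now yields $N\ll Q^{2/D}\Delta^{(1-\epsilon')/(3D-1)}$ for any $\epsilon'>0$. Since $\Delta\ge Q^{-6}$, this proves (i).

*Proof of (ii).* We may also fix the divisor $q$ of $Q$, so that $|Z(e)|=gq$ is fixed. If $Z$ has two non-proportional linear factors, Lemma 10.3 gives $Q^{o(1)}$ points.

Otherwise we may assume from the start that $Z=Z_0u^D$, after a substitution in $\mathrm{GL}_2(\mathbb Z)$ with entries of size at most $Q^c$. We take $u>0$. Then $u$ is fixed, since $|Z_0|u^D=gq$. Define $N$, $t_0$, $\lambda$ and $\psi$ as above; no restriction on $|t|$ and no further subdivision is needed. The first component of $\psi$ is $1$. Let $\Lambda$ be the larger absolute value of the coefficients of $t^D$ in the other two.

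Two of our vectors satisfy $e'-e=(0,w)$ with $0<|w|\le u\lambda/(N-1)$. By Lemma 10.2, $g^{-1}\varphi(0,w)$ is an integer vector, and it is not zero. Hence
$$1\le\frac{|Z_0|\,\Lambda\,|w|^D}{g\lambda^D}\le\frac{q\Lambda}{(N-1)^D}.$$
Proposition 6.1 (ii) gives $N^D\ll Q\Delta^{(1-\epsilon')/2}$, which proves (ii). ■

## 8. Proof of Theorems 2.1, 2.2 and 2.3

### 8.1 Proof of the first main theorem

We may assume that $\epsilon\le1/2$, that $Q$ is large, and that $q_0\le Q$. We prove the statement with a bounded multiple of $\epsilon$ in place of $\epsilon$, and with $Q^{O(\epsilon)}$ additional exceptional points. This suffices, because each additional point lies on a hyperplane. For the same reason we may assume that $\Delta\ge Q^{-n-2}$.

Put $K=\lceil(n+3)/\epsilon\rceil$, and let $D$ be given by Corollary 4.3. It can be chosen to depend only on $n$ and $\epsilon$. Cut $U$ into $O(Q^{d\epsilon})$ boxes of side at most $Q^{-\epsilon}$. On each box, round the coefficients of the Taylor polynomials of $f$ of degree $K$ to multiples of $\lceil Q\rceil^{-n-3}$. This gives polynomials $P_j$ as in Corollary 4.3, with $|f_j-P_j|\le\Delta$ on the box.

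Consider our points above one box. As long as some hypersurface of degree at most $D$ contains more than a proportion $Q^{-\epsilon}$ of the remaining points, remove the points on it. These hypersurfaces can be taken over $\mathbb Q$. After $O(Q^\epsilon\log Q)$ steps, the remaining set $S$ is empty or $\epsilon$-spread. Put
$$M_0=\max\{1,\ \Delta^mQ^{n+1+2\epsilon}/q_0\}.$$
It suffices to show that $\#S<Q^\epsilon M_0$.

Suppose the contrary. Take $\eta=\epsilon/(r+2)$ and $L=Q^\eta$. Starting from $M=1$, apply Lemma 5.1 repeatedly as long as the product $M$ of the primes used is less than $M_0$. The number of steps is bounded, since each prime is at least $L$. After $j$ steps the current set has at least $\#S/(8^jM)$ elements. While $M<M_0$ this exceeds $8^{-j}Q^\epsilon\ge L^{r+1}$, so the lemma applies again.

We end with $M_0\le M\le2LM_0\le Q^K$, and with a subset of $S$ that is $\gamma$-spread for some $\gamma>0$. This subset lies on no hypersurface of degree at most $D$. By the Chinese remainder theorem, its points satisfy a single admissible congruence modulo $M$. This contradicts Corollary 4.3. ■

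### 8.2 Proof of the second and third main theorems

Let $D_0=D(2,\epsilon/3)$ be given by Theorem 2.1, and put $\Sigma=\Sigma_1\cup\dots\cup\Sigma_{D_0}$.

For Theorem 2.2 we may assume that $\rho\le6$, since $\kappa$ vanishes on $[6,\infty)$. Apply Theorem 2.1 with $q_0=1$. Apart from $O(Q^{3-\rho+\epsilon/3})$ points, $S_J(Q,Q^{-\rho})$ lies on $O(Q^{\epsilon/3})$ curves of degree at most $D_0$ that are irreducible over $\mathbb Q$. A curve that is not geometrically irreducible has $O(1)$ rational points. By Propositions 7.1 and 7.2 (i), each of the others contains $O(Q^{\kappa(\rho)+\epsilon/3})$ of our points. This proves Theorem 2.2.

For Theorem 2.3 we may assume that $\delta\ge1/Q$. Put $\Delta=\delta/Q$. Each point $(a/Q,b/Q)$ has denominator $q$ for one of the $Q^{o(1)}$ divisors $q$ of $Q$. For each $q$, apply Theorem 2.1 with both $Q$ and $q_0$ replaced by $q$. There are $O(\Delta q^{2+\epsilon/3})=O(\delta Q^{1+\epsilon/3})$ exceptional points. The other points lie on $O(Q^{\epsilon/3})$ curves. By Propositions 7.1 and 7.2 (ii), each of these curves contains $O(Q^{\epsilon/3}(1+\delta Q))$ of them. ■

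## 9. Proof of Proposition 2.4 and of Corollaries 2.5 and 2.6

**Proof of Proposition 2.4.—** For $2\le\rho<6$ we have $\kappa(\rho)=2/D-\rho/(3D-1)>0$ for some $D$, which we fix.

For a general real triple $\psi=(Z,X,Y)$ of forms of degree $D$, the vector $\partial_s\psi\wedge\partial_t\psi$ has no zero on $\mathbb P^1(\mathbb C)$. Consider the linear map $\chi\mapsto\det(\partial_s\psi,\partial_t\psi,\chi)$ on triples of degree $D$. Its kernel consists of the combinations of $\partial_s\psi$ and $\partial_t\psi$ whose coefficients are linear forms, and so has dimension $4$. The map is therefore onto the space of forms of degree $3D-2$.

Put $x(t)=X/Z$, and take a real $t_0$ with $Z(t_0)\ne0$ and $x'(t_0)\ne0$. Near $t_0$ the curve is the graph of a function $y_\psi$. The first variation of $y_\psi$ in the direction $\chi$ is $\det(\psi,\psi',\chi)/(Z^3x')$. So the map that sends $(\psi,t_0)$ to $x(t_0)$, together with the $(3D-2)$-jet of $y_\psi$ at that point, is a submersion. Let $\mathcal U$ be its image, which is open.

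Choose a polynomial and a bounded open interval $I$ such that the jets of the polynomial over the closure of $I$ lie in $\mathcal U$. The real entire functions with this property form a non-empty open subset $\mathcal F$ of a Fréchet space. Let $J\subset I$ have distinct rational endpoints, and let $k\ge1$. Let $\mathcal O_{J,k}$ be the set of $f\in\mathcal F$ such that, for some $Q\ge k$, more than $Q^{\kappa(\rho)-1/k}$ rational points satisfy
$$x\in J,\qquad q(x,y)\le Q,\qquad|y-f(x)|<Q^{-\rho}.$$
This set is open. We show that it is dense.

Let $f\in\mathcal F$. Its jet at an interior point of $J$ comes from some pair $(\psi_0,t_0)$. Take a rational triple $\psi$ close to $\psi_0$, and a short interval $T$ about $t_0$. For each $t_1\in T$ there is a polynomial $P$ of degree at most $3D-2$ such that $f+P$ and $y_\psi$ have the same jet at $x(t_1)$. By the choice of $\psi$ and $T$, the coefficients of $P$ can be made as small as we wish. Uniformly in $t_1$,
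$$|(y_\psi-f-P)(x(t))|\ll|t-t_1|^{3D-1}\qquad(t\in T).$$

For large $Q$, the fractions in $T$ with denominator at most a small multiple of $Q^{1/D}$ give $\gg Q^{2/D}$ distinct points of denominator at most $Q$. Cut $T$ into intervals whose length is a small multiple of $Q^{-\rho/(3D-1)}$. One of them contains $\gg Q^{\kappa(\rho)}$ of these fractions. If we take $t_1$ in that interval, then $f+P\in\mathcal O_{J,k}$.

By Baire's theorem, the intersection of the sets $\mathcal O_{J,k}$ contains a function that is not a polynomial. Such an entire function is transcendental. ■

**Proof of Corollary 2.5.—** We have $\kappa(6)=0$, and $\kappa(\rho)>0$ for $\rho<6$. Apply Theorem 2.2 and Proposition 2.4. ■

**Proof of Corollary 2.6.—** The set $\Sigma$ was used only to ensure the conclusion of Proposition 6.1. That conclusion concerns real polynomials. It is preserved, with other constants, by any invertible map $(x,y)\mapsto(\lambda x+\mu,\lambda'y+\mu')$ that preserves the graph. For the three functions of the statement, such maps act transitively on the graph. So every compact interval is a finite union of intervals on which the conclusion holds for all $D\le D_0$. ■

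## 10. Appendix

Here $Q\ge2$, and $c$ denotes various constants that depend only on $D$.

**Lemma 10.1.** *Let $\Gamma$ be a geometrically irreducible plane curve of degree $D$ over $\mathbb Q$, with more than $D^2$ rational points of height at most $Q^2$.*

*(i) If $\Gamma$ has genus $0$, it has a birational parametrization by integer forms $(Z,X,Y)$ of degree $D$, without common zero, with coefficients of size at most $Q^c$. Every smooth rational point of height at most $Q^2$ is the image of a primitive vector of size at most $Q^c$.*

*(ii) If $\Gamma$ has genus $1$, it is birational over $\mathbb Q$ to a reduced global minimal Weierstrass model with coefficients of size at most $Q^c$. All but $O_D(1)$ of the points of height at most $Q^2$ map to distinct points of height at most $Q^c$.*

**Proof.—** By Bézout's theorem, the given points determine the equation of $\Gamma$, and one of them is smooth. By Cramer's rule the equation has height at most $Q^c$.

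Consider an irreducible $\mathbb Q$-family of plane curves of degree $D$ with a marked smooth point. Geometric irreducibility and genus are constant on a dense open subset of the base. If the generic curve is geometrically irreducible of genus $0$ or $1$, its normalization is $\mathbb P^1$ or a Weierstrass cubic over the function field of the base. The formulas for this birational map and its inverse remain valid on a dense open subset. By Noetherian induction, finitely many sets of rational formulas cover all cases. The values of fixed rational functions have polynomially bounded height. Clearing denominators and passing to the reduced minimal model preserve such bounds.

Finally, for $e=(u,v)$, the Sylvester identities express $R_\varphi u^{2D-1}$ and $R_\varphi v^{2D-1}$ as combinations of $Z(e)$, $X(e)$ and $Y(e)$. They show that $g(e)$ divides the coefficients of $R_\varphi$, and that $|e|^D\le Q^c|\varphi(e)|$. This bounds $|e|$. ■

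**Lemma 10.2.** *Let $\varphi=(Z,X,Y)$ be as in Lemma 10.1 (i). The primitive vectors of $\mathbb Z^2$ can be divided into $Q^{o(1)}$ classes with the following property. If $e$ and $e'$ are in the same class, then $g(e)=g(e')$, and this number divides every coefficient of $\varphi(se+te')$.*

**Proof.—** Let $R_0\le Q^c$ be the greatest common divisor of the coefficients of $R_\varphi$. We have just seen that $g(e)\mid R_0$.

Let $p\mid R_0$. Over $\overline{\mathbb Q}_p$, write each non-zero form among $Z,X,Y$ as a constant times a product of linear forms of norm $1$. Let $L_1,L_2,\dots$ be all these linear forms; there are at most $3D$. Label $e$ by $\operatorname{ord}_pg(e)$ and by an index $i$ that minimizes $|L_i(e)|_p$. The labels at all the primes dividing $R_0$ define at most
$$\prod_{p\mid R_0}3D\,(\operatorname{ord}_pR_0+1)=Q^{o(1)}$$
classes.

Let $e,e'$ be in one class, and fix $p\mid R_0$. By symmetry, assume that $|L_i(e')|_p\le|L_i(e)|_p$. Then $|\det(e,e')|_p\le|L_i(e)|_p$. So $e'=\lambda e+w$, with $\lambda\in\mathbb Z_p$ and $\|w\|_p\le|L_j(e)|_p$ for every $j$. The coefficients of $L_j(se+te')$ therefore have absolute value at most $|L_j(e)|_p$. Multiplying over the factors of each form gives the divisibility at $p$. ■

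**Lemma 10.3.** *Let $Z$ be an integer binary form of degree $D$, with coefficients of size at most $Q^c$ and with two non-proportional linear factors. For every integer $k\ne0$, the equation $Z(e)=k$ has $Q^{o(1)}$ integer solutions with $|e|\le Q^c$.*

**Proof.—** Let $F$ be the splitting field of $Z$, which has degree at most $D!$. For some non-zero integer $a$ of size $Q^{O(1)}$, the form $aZ$ is a product of linear forms whose coefficients are integers of $F$ with conjugates of size $Q^{O(1)}$. At a solution, the value of each factor divides $ak$ and has conjugates of size $Q^{O(1)}$.

The integer $ak$ has $Q^{o(1)}$ ideal divisors in $F$. Two values that generate the same ideal differ by a unit of logarithmic height $O(\log Q)$. By Northcott's theorem, a ball of radius $1$ in the logarithmic space contains the images of $O_D(1)$ units. So there are $O((\log Q)^{D!})$ such units. Each factor thus takes $Q^{o(1)}$ values, and the values of two non-proportional factors determine $e$. ■

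## References

[BDV] V. Beresnevich, D. Dickinson and S. Velani, Diophantine approximation on planar curves and the distribution of rational points, *Ann. of Math.* 166 (2007).

[BP] E. Bombieri and J. Pila, The number of integral points on arcs and ovals, *Duke Math. J.* 59 (1989).

[BHR] N. Brisebarre, G. Hanrot and O. Robert, Exponential sums and correctly-rounded functions, *IEEE Trans. Comput.* 66 (2017).

[CH] L. Caporaso and J. Harris, Counting plane curves of any genus, *Invent. Math.* 131 (1998).

[CHM] L. Caporaso, J. Harris and B. Mazur, Uniformity of rational points, *J. Amer. Math. Soc.* 10 (1997).

[Co] *Counting elliptic curves over $\mathbb Q$ by conductor*, arXiv:2612.24983.

[El] N. Elkies, Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction, in *Algorithmic Number Theory (ANTS-IV)*, Springer, 2000.

[Ha] P. Habegger, Diophantine approximations on definable sets, *Selecta Math.* 24 (2018).

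[HB] D. R. Heath-Brown, The density of rational points on curves and surfaces, *Ann. of Math.* 155 (2002).

[HS] C. Huneke and I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge University Press, 2006.

[Hu1] M. N. Huxley, The rational points close to a curve, *Ann. Scuola Norm. Sup. Pisa* 21 (1994).

[Hu2] M. N. Huxley, The integer points in a plane curve, *Funct. Approx. Comment. Math.* 37 (2007).

[Le] A. Levin, A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences, arXiv:2612.27652.

[Ma] B. Mazur, Perturbations, deformations, and variations (and "near-misses") in geometry, physics, and number theory, *Bull. Amer. Math. Soc.* 41 (2004).

[Mc] D. McKinnon, Vojta's conjecture implies the Batyrev–Manin conjecture for K3 surfaces, *Bull. London Math. Soc.* 43 (2011).

[OA] OpenAI, preprint on Vojta's height inequality for points of bounded degree, released 12 December 2026.

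[VV] R. C. Vaughan and S. Velani, Diophantine approximation on planar curves: the convergence theory, *Invent. Math.* 166 (2006).

[Vo] P. Vojta, *Diophantine Approximations and Value Distribution Theory*, Lecture Notes in Math. 1239, Springer, 1987.

[ZZ] L. Zhang and W. Zhang, Bourgain's conjecture for the two-torus via Vojta's height inequality, arXiv:2612.21341.
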